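\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\Grpd}{\mathbf{G}}
\newcommand{\sSet}{\mathbf{S}}
\newcommand{\Cyc}{\mathbf{Cyc}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\PaB}{\mathsf{PaB}}
\newcommand{\PaRB}{\mathsf{PaRB}}
\newcommand{\PB}{\mathsf{PB}}
\newcommand{\Free}{\mathsf{F}}
\newcommand{\GT}{\widehat{\mathsf{GT}}}
\newcommand{\GTm}{\underline{\widehat{\mathsf{GT}}}}
\newcommand{\nerve}{\mathrm{N}}
\newcommand{\cs}{\mathrm{B}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
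\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Gal}{\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Automorphisms of Cyclic Ribbon Braids]{Homotopy Automorphisms of the Cyclic Operad of Ribbon Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the homotopy automorphisms of the profinite cyclic operad of parenthesised ribbon braids by a short argument with Dehn twists. Robertson and Singh state that they form the Grothendieck--Teichm\"uller group $\GT$. With their definitions this statement is false: the group is $\Z/2\times\GT$, which is not isomorphic to $\GT$. The extra automorphism is conjugation by the Dehn twists along the internal edges of a tree. It generates the kernel of the map that forgets the cyclic structure, and the image of that map is exactly $\GT$. The same results hold for the profinite cyclic $\infty$-operad of framed configurations.
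\end{abstract}

\maketitle

The absolute Galois group of $\mathbb Q$ acts on the profinite fundamental groupoids of the moduli spaces of marked genus-zero curves. Drinfeld expressed the compatibilities of such an action through the axioms of a braided monoidal category. This led him to the Grothendieck--Teichm\"uller group $\GT$ \cite{Drin}, which contains $\Gal$ \cite{Ihara}.

The same axioms present the operad $\PaB$ of parenthesised braids \cite{Fresse}. Horel showed that $\GT$ is the group of homotopy automorphisms of its profinite completion \cite{Horel}. Boavida de Brito, Horel and Robertson treated the operad $\PaRB$ of parenthesised ribbon braids, which models the gluing of genus-zero surfaces \cite{BHR}.

A surface has no preferred boundary circle, and so $\PaRB$ underlies a cyclic operad $\PaRB^{\cyc}$ \cite{Budney,CIW,MW}. Over $\mathbb Q$, Willwacher found that the cyclic homotopy automorphisms form a discrete Grothendieck--Teichm\"uller group \cite[Corollary~1.5]{Wil}; see also \cite{HW,Singh}. The main theorem of Robertson and Singh \cite[Corollary~5.9]{RS} is the profinite counterpart. It asserts an isomorphism
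\begin{equation}\label{eq:claim}\tag{$*$}
\GT\cong\pi_0\mathbb R\Aut_{\Cyc_\infty(\widehat{\Grpd})}\bigl(\nerve\widehat{\PaRB}^{\cyc}\bigr),
\end{equation}
where $\nerve$ is the cyclic dendroidal nerve and $\Cyc_\infty(\widehat{\Grpd})$ is the $\infty$-category of one-coloured cyclic $\infty$-operads in profinite groupoids.

We give a short calculation of the right-hand side, using the definitions of \cite{RS}. We do not prove \eqref{eq:claim} as stated, because the calculation shows that it is off by a factor of two. The correct statement is the following (Theorem~\ref{thm:main} and Corollary~\ref{cor:GT}).

\begin{thm*}
The space $\mathbb R\Aut_{\Cyc_\infty(\widehat{\Grpd})}(\nerve\widehat{\PaRB}^{\cyc})$ is homotopy discrete, and
\[
\Z/2\times\GT\cong\pi_0\mathbb R\Aut_{\Cyc_\infty(\widehat{\Grpd})}\bigl(\nerve\widehat{\PaRB}^{\cyc}\bigr).
\]
This group is not isomorphic to $\GT$. Forgetting the cyclic structure kills exactly the factor $\Z/2$, and so has image $\GT$.
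\end{thm*}

The extra factor is easy to see. The objects of $\PaRB^{\cyc}$ are trivalent trees, which we think of as pants decompositions. Let $\delta_T$ be the product of the Dehn twists along the internal edges of $T$, and put
\[
D_k(\gamma)=\delta_{T'}^{k}\cdot\gamma\cdot\delta_T^{-k}
\qquad\text{for }\gamma\colon T\to T'\text{ and }k\in\Zh .
\]
This is an automorphism of the completed cyclic operad. A homotopy from the identity to $D_k$ is determined by its value on a pair of pants, which is a product of powers of the three boundary twists. For a cyclic homotopy the three exponents must have a common value $a$. An internal edge lies on two pairs of pants, so $k=2a$. Hence $D_1$ is not homotopic to the identity. Once an output has been chosen, one may twist the output alone, and the obstruction disappears. The automorphisms $D_k$ are overlooked in \cite{RS}; Remark~\ref{rem:gap} locates the affected steps.

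The topological form of \eqref{eq:claim}, stated in \cite[Corollary~5.13]{RS}, needs the same correction, but its arithmetic consequence survives. Let $\mathsf S_0$ be the cyclic operad of genus-zero surfaces with parametrised boundary, in positive arities. We obtain the following in Corollary~\ref{cor:spaces}.

\begin{thm*}
The group of homotopy automorphisms of the profinite cyclic $\infty$-operad $(\nerve\mathsf S_0)^\wedge$ is $\Z/2\times\GT$. In particular, $\Gal$ acts faithfully on $(\nerve\mathsf S_0)^\wedge$ up to homotopy.
\end{thm*}

Two changes make the proof shorter than the argument of \cite{RS}. First, we strictify a homotopy-coherent map directly, by finding a section of a map of cyclic operads \emph{in sets}. No model structure on cyclic operads, cofibrant replacement or homotopical nerve theorem is required. Second, we work with Dehn twists instead of braid words. The cyclic group then acts by visible permutations, and compatibility with it reduces to the relation $f(y,x)=f(x,y)^{-1}$. The main algebraic inputs are the coherence theorem for balanced monoidal categories and Drinfeld's definition of $\GT$. We do not use the automorphism theorems of \cite{Horel,BHR}.

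Some ideas are taken from earlier work. Robertson and Singh showed that the action of $\GT$ is cyclic, using the same two properties of $f$ as we do. The fixed-point calculation in Proposition~\ref{prop:strict} also occurs in their proof of \cite[Proposition~5.6]{RS}. The surface model is standard; see \cite{MW,BR}. As an operad map, $D_k$ is an instance of Drinfeld's twisting of associators.

\subsection*{Organisation of the paper}
Section~\ref{sec:infinity} recalls cyclic $\infty$-operads and proves the strictification lemma. Section~\ref{sec:ribbon} describes $\PaRB^{\cyc}$ through surfaces and constructs $D_k$. Section~\ref{sec:GT} determines the object-fixing endomorphisms and the homotopies between them, and deduces the theorems above.

\section{Cyclic \texorpdfstring{$\infty$}{infinity}-operads}\label{sec:infinity}

We fix definitions in Section~\ref{subsec:nerve}, compare coherent maps with strict ones in Section~\ref{subsec:maps}, and recall profinite completion in Section~\ref{subsec:profinite}.

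\subsection{The cyclic dendroidal nerve}\label{subsec:nerve}

All operads have one colour. A \emph{cyclic operad} is an operad $\calP$ whose right $\Sigma_n$-actions are extended to $\Sigma_n^+=\Aut\{0,\dots,n\}$, compatibly with the unit and the partial compositions \cite{GK}. In every arity we write $z=(0\,1\,\cdots\,n)$. Categorical composition is denoted by a dot and read from right to left.

Let $\Omega^{\cyc}$ be the category of unrooted trees with nonempty boundary \cite[Section~4]{DH}, and let $\eta$ be the tree with no vertices. A presheaf $X$ on $\Omega^{\cyc}$ is \emph{Segal} if $X_\eta$ is terminal and, for every tree $S$, restriction to the corollas at the vertices gives an equivalence $X_S\to\prod_vX_{C_v}$. As in \cite[Section~3.4]{RS}, $\Cyc_\infty(\mathcal E)$ is the full sub-$\infty$-category of $\Fun((\Omega^{\cyc})^{\mathrm{op}},\mathcal E)$ on the Segal presheaves. Rooted trees give $\Op_\infty(\mathcal E)$ in the same way.

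The \emph{nerve} of a cyclic operad is $(\nerve\calP)_S=\prod_v\calP(|v|-1)$, where $|v|$ is the valence of $v$. We use the nerve theorem for sets: $\nerve$ is an equivalence from cyclic operads in sets to Segal presheaves of sets; see \cite[Theorem~5.5]{Hackney} and the references there. Relabelling, composition and the unit are recovered from the automorphisms of corollas, the inner faces and the degeneracy. Applying this to objects and to morphisms shows that $\nerve$ is fully faithful on strict maps of cyclic operads in groupoids. The rooted analogues also hold.

\subsection{Maps between nerves}\label{subsec:maps}

Let $\calP$ and $\calQ$ be cyclic operads in the category $\Grpd$ of groupoids. The $\infty$-category of groupoids is a $(2,1)$-category. Consequently $\mathbb R\Map_{\Cyc_\infty(\Grpd)}(\nerve\calP,\nerve\calQ)$ is the classifying space of the groupoid of pseudonatural transformations and modifications. A pseudonatural transformation $\Phi$ consists of functors $\Phi_S\colon(\nerve\calP)_S\to(\nerve\calQ)_S$ and, for each $\phi\colon S'\to S$, a natural isomorphism $c_{\phi,\xi}\colon\Phi_{S'}(\phi^*\xi)\to\phi^*\Phi_S(\xi)$, such that
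\begin{equation}\label{eq:cocycle}
c_{\mathrm{id},\xi}=1,\qquad c_{\phi\psi,\xi}=\psi^*c_{\phi,\xi}\cdot c_{\psi,\phi^*\xi}.
\end{equation}

Let $F,G\colon\calP\to\calQ$ be strict maps. An \emph{operadic homotopy} from $F$ to $G$ is a family of natural isomorphisms $\theta_T\colon F(T)\to G(T)$, equal to the identity at the operadic unit, with
\[
\theta_{T\circ_iT'}=\theta_T\circ_i\theta_{T'},\qquad\theta_{\sigma^*T}=\sigma^*\theta_T\quad(\sigma\in\Sigma_n).
\]
It is a \emph{cyclic homotopy} if the last equation holds for all $\sigma\in\Sigma_n^+$.

\begin{lemma}\label{lem:modifications}
Modifications from $\nerve F$ to $\nerve G$ correspond bijectively to cyclic homotopies from $F$ to $G$. Modifications between the rooted nerves correspond to operadic homotopies.
\end{lemma}

\begin{proof}
Let $I$ be the groupoid with two uniquely isomorphic objects. A modification between strict transformations is a strict map $\nerve\calP\to(\nerve\calQ)^I=\nerve(\calQ^I)$ with the given ends. By full faithfulness this is a map $\calP\to\calQ^I$, that is, a homotopy.
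\end{proof}

\begin{lemma}\label{lem:strictify}
Suppose that $\calP$ and $\calQ$ have the same cyclic operad of objects $\calO$, and let $\Phi\colon\nerve\calP\to\nerve\calQ$ be pseudonatural. The pairs $(T,u)$, with $T\in\calO(n)$ and $u\colon\Phi(T)\to T$ in $\calQ(n)$, form a cyclic operad $\calJ$ in sets over $\calO$. If $\calJ\to\calO$ has a section, then $\Phi$ is isomorphic to the nerve of an object-fixing map $\calP\to\calQ$.
\end{lemma}

\begin{proof}
Let $J_S$ be the set of pairs $(\xi,u)$ with $\xi\in(\nerve\calO)_S$ and $u\colon\Phi_S(\xi)\to\xi$. By \eqref{eq:cocycle}, the rule
\begin{equation}\label{eq:J}
\phi^*(\xi,u)=(\phi^*\xi,\ \phi^*u\cdot c_{\phi,\xi})
\end{equation}
makes $J$ a presheaf of sets over $\nerve\calO$. It is Segal, since $(\nerve\calQ)_S$ is the product of its vertex groupoids and the $c_{\phi,\xi}$ are invertible. Hence $J$ is the nerve of a cyclic operad $\calJ$.

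A section gives isomorphisms $u_\xi\colon\Phi_S(\xi)\to\xi$ with $u_{\phi^*\xi}=\phi^*u_\xi\cdot c_{\phi,\xi}$. For $\gamma\colon\xi\to\xi'$, put $F_S(\gamma)=u_{\xi'}\cdot\Phi_S(\gamma)\cdot u_\xi^{-1}$. Naturality of $c_\phi$ gives $\phi^*F_S=F_{S'}\phi^*$. Thus the $F_S$ form the nerve of an object-fixing map, and $u$ is a modification from $\Phi$ to it.
\end{proof}

\subsection{Profinite completion}\label{subsec:profinite}

We need three facts from \cite[Section~4]{Horel}. Completion $\Grpd\to\widehat{\Grpd}$ is left Quillen, with right adjoint the underlying groupoid $|-|$. It preserves finite products of groupoids with finitely many objects. Finally, the completion of a connected groupoid with finitely many objects is obtained by completing its automorphism groups, and is fibrant.

Suppose that each $\calP(n)$ has finitely many objects and is connected or empty. Then the aritywise completion $\Ph$ is a cyclic operad, and $\nerve\Ph$ is the entrywise completion of $\nerve\calP$ and is entrywise fibrant. The adjunction therefore gives
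\begin{equation}\label{eq:adjunction}
\mathbb R\End_{\Cyc_\infty(\widehat{\Grpd})}(\nerve\Ph)\simeq\mathbb R\Map_{\Cyc_\infty(\Grpd)}(\nerve\calP,\nerve|\Ph|),
\end{equation}
and likewise for rooted nerves. We identify continuous endomorphisms of $\Ph$ with maps $\calP\to|\Ph|$, and usually omit the bars.

\section{Ribbon braids and Dehn twists}\label{sec:ribbon}

After recalling the presentation of $\PaRB$, we read off its cyclic structure from surfaces and define the automorphisms $D_k$.

\subsection{The operad of parenthesised ribbon braids}

As in \cite[Definition~4.4]{RS}, $\PaRB(0)$ is empty. For $n\geq1$, the objects of $\PaRB(n)$ are the planar trivalent trees with boundary labelled by $0,\dots,n$, or equivalently the parenthesised permutations. The morphisms are the ribbon braids joining equal labels. Each $\PaRB(n)$ is connected, with automorphism groups $\PB_n\times\Z^n$. The factor $\Z^n$ records the \emph{framings} of the strands. Framings add under composition, and a strand passes its framing to every strand inserted into it.

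Write $|$ for the unit and $\mu$ for the binary product. Subscripts denote relabellings of inputs. Put $L=\mu\circ_1\mu$ and $R=\mu\circ_2\mu$. The morphisms are generated by the twist $\tau\in\Aut(|)$, the braiding $\beta\colon\mu\to\mu_{21}$ and the associator $\alpha\colon L\to R$. The coherence theorem for balanced monoidal categories \cite{JS} takes the following form.

\begin{theorem}[{\cite[Theorem~6.2.4]{Fresse}, \cite[Lemmas~7.1 and~7.4]{BHR}}]\label{thm:presentation}
Operad maps from $\PaRB$ to an operad in groupoids correspond bijectively to choices of images $\mathtt m,\mathtt t,\mathtt b,\mathtt a$ for $\mu,\tau,\beta,\alpha$ satisfying the following relations, in which $1=1_{\mathtt m}$:
\begin{align}
\mathtt t\circ_11&=\mathtt b_{21}\cdot\mathtt b\cdot(1\circ_1\mathtt t)\cdot(1\circ_2\mathtt t),\tag{T}\label{T}\\
(1\circ_2\mathtt b)_{213}\cdot\mathtt a_{213}\cdot(1\circ_1\mathtt b)&=\mathtt a_{231}\cdot(\mathtt b\circ_21)\cdot\mathtt a,\tag{H1}\label{H1}\\
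(1\circ_1\mathtt b)_{132}\cdot\mathtt a_{132}^{-1}\cdot(1\circ_2\mathtt b)&=\mathtt a_{312}^{-1}\cdot(\mathtt b\circ_11)\cdot\mathtt a^{-1},\tag{H2}\label{H2}\\
(\mathtt a\circ_31)\cdot(\mathtt a\circ_11)&=(1\circ_2\mathtt a)\cdot(\mathtt a\circ_21)\cdot(1\circ_1\mathtt a).\tag{P}\label{P}
\end{align}
\end{theorem}

\subsection{The cyclic structure}

Take a pair of pants made from a front and a back hexagon. Glue one copy for each vertex of $T$, front to front, to obtain a surface $M_T$; for $T=|$ use a cylinder. We may draw $M_T$ as a disc with $n$ holes along a diameter, with the circle $0$ outside and the front as the upper half. Ribbon braids $T\to T'$ are then the isotopy classes of orientation-preserving homeomorphisms $M_T\to M_{T'}$ that respect the labelled, parametrised boundary. Operadic composition is gluing; see \cite[Section~6]{BHR} and \cite{BR}.

Relabelling all $n+1$ boundary circles now makes $\PaRB$ a cyclic operad. From here on we denote it by $\calP$. Its cyclic operad of objects $\calO$ is freely generated by $\mu$ subject to $z^*\mu=\mu$, since a planar structure is a cyclic order at each vertex.

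The twist $\tau$ is the Dehn twist of the cylinder. The associator is the unique class $M_L\to M_R$ carrying front to front, and $z$ exchanges $L$ and $R$. Hence
\begin{equation}\label{eq:z}
z^*\tau=\tau,\qquad z^*\alpha=\alpha^{-1}.
\end{equation}

Each edge $e$ of $T$ has a Dehn twist $t_e\in\Aut(T)$, obtained operadically by inserting $\tau$ at $e$. These twists commute with each other and are respected by relabelling. The boundary twists $t_0,\dots,t_n$ commute with all morphisms. The twist $t_0$ is the full twist of the $n$ strands with framing $(1,\dots,1)$. We write $\delta_T$ for the product of the $t_e$ over the internal edges.

In arity two, $\Aut(\mu)$ and $\Aut(\mu_{21})$ are free abelian on $t_0,t_1,t_2$. We identify both with $\Z^3$, written additively. Relation \eqref{T} says that $\beta_{21}\cdot\beta=(1,-1,-1)$.

\begin{lemma}\label{lem:log}
There is a $\Sigma_2^+$-equivariant map $\ell$ from the morphisms of $\Ph(2)$ to $\Zh^3$ which takes composites to sums, is injective on each hom-set, and satisfies
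\[
\ell(d)=2d\ \text{ for automorphisms }d,\qquad\ell(\beta)=(1,-1,-1).
\]
\end{lemma}

\begin{proof}
For $\gamma$ in $\calP(2)$, let $\bar\gamma$ be its conjugate by the reflections exchanging front and back, and put $\ell(\gamma)=\bar\gamma^{-1}\cdot\gamma\in\Z^3$. This is equivariant, and it is additive because boundary twists commute with all morphisms. Reflection inverts Dehn twists and sends $\beta$ to $\beta_{21}^{-1}$, which gives the two formulas. Extend $\ell$ by continuity. Injectivity follows from $\ell(d\cdot\gamma)=2d+\ell(\gamma)$, since $\Zh$ is torsion-free.
\end{proof}

In particular $(01)^*\beta=t_2^{-1}\cdot\beta^{-1}$, as $\ell$ sends both sides to $(-1,1,-1)$. This formula and \eqref{eq:z} determine the cyclic structure, and they agree with \cite[Definition~4.10]{RS}, which follows \cite[Section~3.1]{CIW}. So $\calP=\PaRB^{\cyc}$.

In arity three, define $x,y\in\Aut(L)$ by $x=\delta_L$ and $y=\alpha^{-1}\cdot\delta_R\cdot\alpha$. By \eqref{T},
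\begin{equation}\label{eq:xy}
x=x_{12}t_1t_2,\qquad y=x_{23}t_2t_3,
\end{equation}
where $x_{12},x_{23}$ are the standard pure braids. The group $\PB_3$ is the product of the free group on $x_{12},x_{23}$ and the cyclic group generated by the full twist. Hence every morphism $L\to R$ in $\Ph(3)$ has a unique expression
\begin{equation}\label{eq:normal}
\alpha\cdot g(x,y)\cdot t,\qquad g\in\widehat{\Free}_2,\quad t=t_0^{r_0}t_1^{r_1}t_2^{r_2}t_3^{r_3},\quad r_i\in\Zh .
\end{equation}
Call $g\in\widehat{\Free}_2$ \emph{null} if both of its exponent sums vanish. In that case $g(x,y)=g(x_{12},x_{23})$ by \eqref{eq:xy}.

\begin{lemma}\label{lem:rotation}
The morphism $\gamma$ in \eqref{eq:normal} satisfies $z^*\gamma=\gamma^{-1}$ if and only if $g(y,x)=g(x,y)^{-1}$ and $t=(t_0t_1^{-1}t_2t_3^{-1})^r$ for some $r\in\Zh$.
\end{lemma}

\begin{proof}
The rotation exchanges $\delta_L$ and $\delta_R$ and inverts $\alpha$. So $z^*x=\alpha\cdot y\cdot\alpha^{-1}$ and $z^*y=\alpha\cdot x\cdot\alpha^{-1}$, and therefore $z^*\gamma=g(y,x)\cdot\alpha^{-1}\cdot z^*t$. Compare this with $\gamma^{-1}=g(x,y)^{-1}\cdot\alpha^{-1}\cdot t^{-1}$, noting that $z$ permutes the $t_i$ cyclically.
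\end{proof}

\subsection{Twisting along internal edges}

For $a,b\in\Zh$, put $\theta^{a,b}_{|}=1$ and
\begin{equation}\label{eq:theta}
\theta^{a,b}_T=t_0^{\,a}\,(t_1\cdots t_n)^b\,\delta_T^{\,a+b}\qquad(T\in\calO(n),\ n\geq2).
\end{equation}
Thus each vertex twists its output $a$ times and each of its inputs $b$ times. The family $\theta^{a,b}$ is compatible with the compositions $\circ_i$ and with $\Sigma_n$. It is compatible with $\Sigma_n^+$ exactly when $a=b$.

\begin{lemma}\label{lem:D}
For $k\in\Zh$, the formula $D_k(\gamma)=\delta_{T'}^k\cdot\gamma\cdot\delta_T^{-k}$, for $\gamma\colon T\to T'$, defines an object-fixing automorphism of the cyclic operad $\Ph$. Moreover $D_kD_{k'}=D_{k+k'}$, conjugation by $\theta^{a,b}$ equals $D_{a+b}$, and
\begin{equation}\label{eq:Dalpha}
D_k\bigl(\alpha\cdot g(x,y)\cdot t\bigr)=\alpha\cdot y^k\,g(x,y)\,x^{-k}\cdot t .
\end{equation}
\end{lemma}

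\begin{proof}
Boundary twists commute with all morphisms, so conjugation by $\theta^{a,b}$ is $D_{a+b}$. In particular $D_k$ is conjugation by $\theta^{k,0}$, and hence is an operad automorphism. It is cyclic because $\sigma^*\delta_T=\delta_{\sigma^*T}$ for all $\sigma\in\Sigma_n^+$. The two formulas follow from the definitions.
\end{proof}

\section{Grothendieck--Teichm\"uller symmetries}\label{sec:GT}

We classify the object-fixing endomorphisms of $\Ph$ in Section~\ref{subsec:strict}, pass to homotopy classes in Section~\ref{subsec:homotopy}, and pass to spaces in Section~\ref{subsec:spaces}. For $\lambda=1+2\nu$ with $\nu\in\Zh$, write $\beta^\lambda=\beta\cdot(\beta_{21}\cdot\beta)^\nu$.

\begin{definition}[{\cite[Section~4]{Drin}}]\label{def:GT}
The monoid $\GTm$ consists of the pairs $(\lambda,f)\in(1+2\Zh)\times\widehat{\Free}_2$ for which $\mathtt b=\beta^\lambda$ and $\mathtt a=\alpha\cdot f(x_{12},x_{23})$ satisfy \eqref{H1}, \eqref{H2} and \eqref{P}. Its product is composition of these substitutions, and $\GT$ is its group of units.
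\end{definition}

Drinfeld rewrites these conditions as the three familiar equations on $(\lambda,f)$. We need only the first one,
\begin{equation}\label{I}\tag{I}
f(y,x)=f(x,y)^{-1},
\end{equation}
and the fact that $f$ is null. To see the latter, let $p$ be the exponent sum of the first variable. The linking numbers of strands $1$ and $2$ on the two sides of \eqref{P} are $p$ and $2p$, so $p=0$. The other exponent sum then vanishes by \eqref{I}.

The morphisms $\tau^\lambda$ and $\beta^\lambda$ satisfy \eqref{T}, as one sees by raising that relation to the power $\lambda$. By Theorem~\ref{thm:presentation}, each $(\lambda,f)\in\GTm$ therefore defines an object-fixing operad endomorphism of $\Ph$,
\[
F_{\lambda,f}\colon\quad\tau\mapsto\tau^\lambda,\qquad\beta\mapsto\beta^\lambda,\qquad\alpha\mapsto\alpha\cdot f(x,y),
\]
and $(\lambda,f)\mapsto F_{\lambda,f}$ is a homomorphism of monoids.

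\subsection{Object-fixing endomorphisms}\label{subsec:strict}

An object-fixing operad endomorphism $F$ of $\Ph$ sends $\tau$ to $\tau^\lambda$ for some $\lambda\in\Zh$. Since $t_e$ is obtained by inserting $\tau$, it follows that
\begin{equation}\label{eq:twists}
F(t_e)=t_e^\lambda\qquad\text{for every edge $e$ of every tree.}
\end{equation}

\begin{lemma}\label{lem:criterion}
Such an $F$ is a map of cyclic operads if and only if $\lambda\in1+2\Zh$, $F(\beta)=\beta^\lambda$ and $z^*F(\alpha)=F(\alpha)^{-1}$.
\end{lemma}

\begin{proof}
Consider the morphisms $\gamma$ with $F(\sigma^*\gamma)=\sigma^*F(\gamma)$ for all $\sigma\in\Sigma_n^+$. They include the identities and are closed under relabelling, inverses and categorical composition. By the cyclic operad axioms they are also closed under each $\circ_i$. It therefore suffices to test $\tau$, $\alpha$ and the morphisms of arity two.

There is no condition on $\tau$, by \eqref{eq:z}. Every element of $\Sigma_3^+$ is a power of $z$ times an element of $\Sigma_3$, and $z^*\alpha=\alpha^{-1}$. So the condition on $\alpha$ is $z^*F(\alpha)=F(\alpha)^{-1}$.

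In arity two, Lemma~\ref{lem:log} shows that $F$ is equivariant exactly when $h=\ell\circ F-\lambda\ell$ is. The function $h$ is additive, and it vanishes on automorphisms by \eqref{eq:twists}. It thus takes a single value $c\in\Zh^3$ on all morphisms $\mu\to\mu_{21}$, and the value $-c$ on their inverses. Each transposition exchanges $\mu$ and $\mu_{21}$, so $h$ is equivariant exactly when each transposition sends $c$ to $-c$. Every coordinate is fixed by some transposition, so this means $c=0$. Writing $F(\beta)=\beta\cdot d$, the equation $c=0$ reads $2d=(\lambda-1)(1,-1,-1)$. Equivalently, $\lambda\in1+2\Zh$ and $F(\beta)=\beta^\lambda$.
\end{proof}

Let $E$ be the monoid of object-fixing endomorphisms of the cyclic operad $\Ph$.

\begin{prop}\label{prop:E}
The map $(k,(\lambda,f))\mapsto D_kF_{\lambda,f}$ is a bijection $\Zh\times\GTm\to E$, and $F_{\lambda,f}D_k=D_{\lambda k}F_{\lambda,f}$.
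\end{prop}

\begin{proof}
Each $F_{\lambda,f}$ lies in $E$, by \eqref{I} and Lemmas~\ref{lem:rotation} and~\ref{lem:criterion}. The commutation rule follows from \eqref{eq:twists}. The composite $D_kF_{\lambda,f}$ sends $\tau$ to $\tau^\lambda$ and $\alpha$ to $\alpha\cdot y^kf(x,y)x^{-k}$. Since $f$ is null, these values determine $\lambda$, $k$ and $f$. So the map is injective.

Now let $F\in E$. By the same two lemmas,
\[
F(\alpha)=\alpha\cdot g(x,y)\cdot(t_0t_1^{-1}t_2t_3^{-1})^r\qquad\text{with}\qquad g(y,x)=g(x,y)^{-1}.
\]
The exponent sums of $x$ and $y$ in $g$ are therefore $-k$ and $k$ for some $k\in\Zh$. Replacing $F$ by $D_{-k}F$, we may assume by \eqref{eq:Dalpha} that $g$ is null. Then $\mathtt a=F(\alpha)$ has framing $(0,2r,0)$.

We compare the framings of strand $2$ in \eqref{P}. This strand runs through the middle input of $\mathtt a$ in one factor on the left, namely $\mathtt a\circ_31$, and in two factors on the right, namely $\mathtt a\circ_21$ and $1\circ_1\mathtt a$. Hence $2r=4r$, and $r=0$. We now have $F(\beta)=\beta^\lambda$ and $F(\alpha)=\alpha\cdot g(x_{12},x_{23})$. These satisfy \eqref{H1}, \eqref{H2} and \eqref{P}, because $F$ is an operad map. Thus $(\lambda,g)\in\GTm$ and $F=F_{\lambda,g}$.
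\end{proof}

\subsection{Homotopy automorphisms}\label{subsec:homotopy}

It remains to show that every coherent endomorphism comes from $E$, and to find the homotopies between elements of $E$.

\begin{prop}\label{prop:strict}
Every pseudonatural transformation $\Phi\colon\nerve\calP\to\nerve|\Ph|$ is isomorphic to the nerve of an element of $E$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:strictify} we need a section of $\calJ\to\calO$. Since $\calO$ is freely generated by $\mu$ subject to $z^*\mu=\mu$, it is enough to find a fixed point of $z$ in the fibre over $\mu$.

This fibre is the set of morphisms $\Phi(\mu)\to\mu$ in the connected groupoid $\Ph(2)$. It is a torsor under $\Zh^3$, and \eqref{eq:J} gives $z^*(d+u)=z^*d+z^*u$. Choose any $u$ in the fibre and write $z^*u=d+u$. As $z^3=1$ and $z$ permutes the three coordinates cyclically, the coordinates of $d$ sum to zero. Hence $d=d'-z^*d'$ for some $d'\in\Zh^3$, and $d'+u$ is fixed.
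\end{proof}

\begin{prop}\label{prop:homotopies}
For $F,G\in E$, the operadic homotopies from $F$ to $G$ are the families $\theta^{a,b}$ with $G=D_{a+b}F$. The cyclic homotopies are the families $\theta^{a,a}$ with $G=D_{2a}F$.
\end{prop}

\begin{proof}
These families are homotopies by Lemma~\ref{lem:D}. Conversely, let $\theta$ be an operadic homotopy. Write $\theta_\mu=t_0^at_1^bt_2^c$, so that $\theta_{\mu_{21}}=t_0^at_1^ct_2^b$. Since $\theta_|=1$, the maps $F$ and $G$ agree on $\tau$. They then agree on $\beta$ by Lemma~\ref{lem:criterion}, and naturality with respect to $\beta$ forces $b=c$. As $\mu$ generates the objects, $\theta=\theta^{a,b}$, and so $G=D_{a+b}F$. This family is cyclic exactly when $a=b$.
\end{proof}

\begin{theorem}\label{thm:main}
The space $\mathbb R\End_{\Cyc_\infty(\widehat{\Grpd})}(\nerve\widehat{\PaRB}^{\cyc})$ is homotopy discrete. The assignment $(k,(\lambda,f))\mapsto D_kF_{\lambda,f}$ induces isomorphisms of monoids and of groups
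\begin{align*}
\Z/2\times\GTm&\cong\pi_0\mathbb R\End_{\Cyc_\infty(\widehat{\Grpd})}\bigl(\nerve\widehat{\PaRB}^{\cyc}\bigr),\\
\Z/2\times\GT&\cong\pi_0\mathbb R\Aut_{\Cyc_\infty(\widehat{\Grpd})}\bigl(\nerve\widehat{\PaRB}^{\cyc}\bigr).
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:adjunction}, Proposition~\ref{prop:strict} and Lemma~\ref{lem:modifications}, the space classifies the groupoid whose objects are the elements of $E$ and whose morphisms are the cyclic homotopies. By Propositions~\ref{prop:E} and~\ref{prop:homotopies}, a morphism $D_kF_{\lambda,f}\to D_{k'}F_{\lambda',f'}$ exists exactly when $(\lambda,f)=(\lambda',f')$ and $k'-k\in2\Zh$. It is unique, because $\Zh$ is torsion-free. So the space is homotopy discrete, with set of components $\Zh/2\Zh\times\GTm$.

Since $\lambda$ is odd, the rule $F_{\lambda,f}D_k=D_{\lambda k}F_{\lambda,f}$ shows that the two factors commute. This proves the first isomorphism, and the second follows by taking units.
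\end{proof}

\begin{cor}\label{cor:GT}
Let $A$ be the group $\pi_0\mathbb R\Aut_{\Cyc_\infty(\widehat{\Grpd})}(\nerve\widehat{\PaRB}^{\cyc})$.
\begin{enumerate}
\item The forgetful map $A\to\pi_0\mathbb R\Aut_{\Op_\infty(\widehat{\Grpd})}(\nerve\widehat{\PaRB})$ has kernel $\{1,D_1\}$. It maps the subgroup $\GT$, of index two in $A$, isomorphically onto its image.
\item The centre of $A$ is $\{1,D_1\}$, and the quotient by it is $\GT$. In particular, $A$ is not isomorphic to $\GT$.
\end{enumerate}
\end{cor}

\begin{proof}
By Propositions~\ref{prop:E} and~\ref{prop:homotopies}, $D_kF_{\lambda,f}$ is operadically homotopic to the identity exactly when $(\lambda,f)=(1,1)$. With Lemma~\ref{lem:modifications} and the rooted form of \eqref{eq:adjunction}, this gives (1).

Lochak and Schneps proved that the centraliser of complex conjugation in $\GT$ is the group of order two that it generates \cite{LS}. As $\GT$ is infinite, its centre is trivial, and (2) follows from Theorem~\ref{thm:main}.
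\end{proof}

\begin{remark}\label{rem:gap}
Proposition~5.4 and Theorem~5.5 of \cite{RS} state that the $F_{\lambda,f}$ are the only object-fixing endomorphisms of $\Ph$; the non-cyclic statement is quoted there from \cite{BHR}. The proof of \cite[Proposition~5.6]{RS} then uses that an operadic homotopy class has only one object-fixing representative. The automorphism $D_1$ contradicts both assertions. It is operadically homotopic to the identity through $\theta^{1,0}$, yet
\[
D_1(\alpha)=\alpha\cdot x_{23}\,x_{12}^{-1}\,t_3\,t_1^{-1}
\]
has nonzero framing, which no $F_{\lambda,f}(\alpha)$ has.

The same homotopy shows that $D_1$ does not conflict with the theorem of \cite{BHR} on homotopy automorphisms. Nor does it conflict with the rational result of \cite{Wil}, since $D_k$ is cyclically homotopic to the identity whenever $k$ can be halved.
\end{remark}

\subsection{The Galois action on framed configurations}\label{subsec:spaces}

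The classifying space $\cs\calP$ is a model for the cyclic framed little disks operad in positive arities, so that $\cs\nerve\calP\simeq\nerve\mathsf S_0$; see \cite[Section~5]{MW}. Let $\widehat{\sSet}$ denote profinite spaces, and let $(-)^\wedge$ denote entrywise completion.

\begin{cor}\label{cor:spaces}
There are isomorphisms
\[
\Z/2\times\GTm\cong\pi_0\mathbb R\End_{\Cyc_\infty(\widehat{\sSet})}\bigl((\nerve\mathsf S_0)^\wedge\bigr),\qquad
\Z/2\times\GT\cong\pi_0\mathbb R\Aut_{\Cyc_\infty(\widehat{\sSet})}\bigl((\nerve\mathsf S_0)^\wedge\bigr).
\]
The resulting action of $\Gal\subseteq\GT$ by homotopy automorphisms is faithful.
\end{cor}

\begin{proof}
We use two results of Horel \cite[Propositions~5.7 and~5.9]{Horel}. The classifying-space functor $\widehat{\cs}\colon\widehat{\Grpd}\to\widehat{\sSet}$ is homotopically fully faithful. Moreover, $(\cs H)^\wedge\to\widehat{\cs}\widehat H$ is a weak equivalence if the groupoid $H$ has finitely many objects and its automorphism groups are good in the sense of Serre.

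The automorphism groups of $(\nerve\calP)_S$ are finite products of pure braid groups and copies of $\Z$, and these are good \cite[Corollaries~5.11 and~5.12]{Horel}. Hence $(\nerve\mathsf S_0)^\wedge\simeq\widehat{\cs}\nerve\Ph$. A fully faithful functor of $\infty$-categories induces a fully faithful functor on diagrams, so this object has the same derived endomorphisms as $\nerve\Ph$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
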